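\documentclass[prd,10pt,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}

\title{Non-spherical Electromagnetic Mass in $(n+2)$ Dimensional Space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static, asymptotically flat Einstein--Maxwell fields whose source is a charged fluid with
$\rho+p=0$ are studied in $(n+2)$ dimensions without assuming spherical symmetry. The mass of
every such body is of electromagnetic origin. Two cases arise. (i) In four and five dimensions,
every model close to a positively charged sphere is again spherical, for any charge profile and
any field strength. (ii) In every dimension from six upwards there are smooth, horizon-free,
non-spherical models with $\rho\ge0$ and charge density $\sigma\ge0$. They branch off the
spherical family at infinitely many values of the charge. Such bodies cannot exist in flat space,
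so the loss of symmetry is an effect of higher dimensional gravity.
\end{abstract}

\maketitle

\section{Introduction}

In the electron of Lorentz and Poincar\'e \cite{lor,poi} the Coulomb repulsion is held by a
tension, and the mass disappears together with the charge. Its general relativistic version is a
charged perfect fluid with $\rho+p=0$, due to Tiwari, Rao and Kanakamedala \cite{trk} and developed
by Gautreau \cite{gau} and Gr{\o}n \cite{gro}. Ray et al.\ \cite{rbm} and Ray \cite{ray} carried the
study of these \emph{electromagnetic mass} models to spheres in $(n+2)$ dimensions. Lemos and
Zanchin \cite{lz} constructed charged dust stars in all dimensions and proved structure theorems
for charged fluids whose two potentials are functionally related. Later work includes higher
dimensional charged gravastars \cite{gho} and the radial stability of charged de Sitter cores
\cite{mas}.

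Extremally charged dust carries no stress and can take any shape \cite{mp,lz}. For $\rho+p=0$, on
the other hand, all the regular, static, isolated models known to us are spherical, and there is
reason to expect nothing else. In flat space the equilibrium is a semilinear Poisson equation,
whose positive decaying solutions are radial \cite{gnn}. For neutral relativistic fluids in four
dimensions there is the spherical symmetry theorem of Masood-ul-Alam \cite{mua}.

We show that this expectation fails in six or more dimensions, while it is locally correct in four
and five. The non-spherical bodies solve the full nonlinear field equations. They arise already
from the uniform charge distribution used in \cite{trk,ray}, once its edge is smoothed.

The mechanism is known from linear black hole theory. Charged de Sitter black holes are mode stable
in four and five dimensions \cite{ki} but can be unstable in higher ones \cite{kz}. Dias and Santos
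\cite{ds}, using a criterion of Durkee and Reall \cite{dr}, traced this to a violation of the
Breitenlohner--Freedman bound \cite{bf} in the near-horizon throat, which is possible from six
dimensions on. Here there is neither a horizon nor a cosmological constant, but a similar throat
forms inside the fluid. Our main tool is a quadratic form, Eq.~(\ref{J}), which governs the static
deformations for an arbitrary charge profile and decreases as the charge grows.

\section{Field equations and some general results}

\subsection{The models}

Let $n\ge2$, let $ds^2=-V^2dt^2+g$ with $V>0$ on $\mathbb R\times\mathbb R^{n+1}$, and let $\phi$
be the electric potential. Put $E=|\nabla\phi|/V$ and $\Lambda=8\pi\rho=-8\pi p$. The Maxwell and
conservation equations are
\begin{equation}
{\rm div}(V^{-1}\nabla\phi)=-4\pi\sigma,\qquad V\nabla\Lambda=8\pi\sigma\nabla\phi .
\label{cons}
\end{equation}
We take $\Lambda=\Lambda(\phi)$ and $8\pi\sigma=V\Lambda_\phi$, where the subscript is a
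derivative. The Einstein--Maxwell equations are then the Euler--Lagrange equations of
\begin{equation}
I=\int\left[V\bigl(R_g-2\Lambda(\phi)\bigr)+2V^{-1}|\nabla\phi|^2\right]d{\rm vol}_g .
\label{action}
\end{equation}
By a \emph{model} we mean a smooth asymptotically flat solution with $V\to1$, $\phi\to0$ and with
$\rho,\sigma$ of compact support.

Every model is of electromagnetic origin in the sense of \cite{trk,ray}, whatever its shape. Indeed,
if $\sigma\equiv0$, then (\ref{cons}) gives $\phi\equiv0$ and $\Lambda\equiv0$. Hence $V$ is
harmonic and equals $1$. So $g$ is Ricci flat, and it is flat by Bishop--Gromov volume comparison.

The spherical models are as follows. A \emph{profile} is a smooth, radial, compactly supported
function $\sigma_0\ge0$ on $\mathbb R^{n+1}$ with $\sigma_0(0)>0$. Put
$q_0(r)=4\pi\int_0^r\sigma_0x^ndx$ and $q=sq_0$, where $s>0$ is an amplitude. Then
\begin{equation}
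ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\quad E=\frac{q}{r^n},\quad
\phi=\int_r^\infty E\,dx,\quad \Lambda=\int_r^\infty\frac{(q^2)'}{x^{2n}}dx,\quad
\sigma=s\sigma_0\sqrt f,
\label{sphere}
\end{equation}
\begin{equation}
f=1-s^2w,\qquad
w=\frac{4}{n+1}\left[r^{1-n}\int_0^r\frac{q_0^2}{x^n}dx+r^2\int_r^\infty\frac{q_0^2}{x^{2n+1}}dx\right].
\label{w}
\end{equation}
With $\varepsilon=\Lambda+E^2$ and $F=r^2E^2$, these satisfy the field equations, which read
\begin{equation}
[r^{n-1}(1-f)]'=\frac2n r^n\varepsilon,\qquad \varepsilon'=-\frac{2nE^2}{r},\qquad
r^2f''+(n-2)rf'+2(n-1)(1-f)=4F .
\label{bg}
\end{equation}
There is no horizon exactly when $s<s_c=(\max w)^{-1/2}$, and then $0<f<1$ for $r>0$. We call this
model $\Psi_s=(g,V,\phi)$.

Both $\phi$ and $\Lambda$ are smooth in $r^2$, and $d\phi/d(r^2)<0$. So $\Lambda$ is a smooth
function of $\phi$, of the form $\Lambda_s(\phi)=s^2\Lambda_1(\phi/s)$. We extend $\Lambda_1$ to a
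smooth non-decreasing function on $\mathbb R$; it vanishes near $\phi=0$.

At a point $r_0$ where $w$ attains its maximum, put $k=-r_0^2w''(r_0)/[2w(r_0)]$. With
$L=l(l+n-1)$ define
\begin{equation}
B_l=L^2+\Bigl(\frac4n-\frac32\Bigr)kL+\frac{9k^2}{16}-\frac{4(n-1)^2}{n}L .
\label{B}
\end{equation}
Call $\Psi_s$ \emph{rigid} if every model close enough to it, with the same or a nearby function
$\Lambda(\phi)$, is spherically symmetric. The norms are given in Sec.~\ref{low}. We shall prove the
following.

\medskip\noindent\textbf{Theorem.} {\itshape
(i) If $n=2$ or $3$, then $\Psi_s$ is rigid for every profile and every $0<s<s_c$.

(ii) Suppose that a profile has $B_l<0$ for some $l\ge2$. Then there are amplitudes
$s_1<s_2<\dots\to s_c$ with the following property. For each $j$ and each small $\tau>0$ there is a
model with $\rho\ge0$ and $\sigma\ge0$ which is not spherically symmetric, and these models tend to
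$\Psi_{s_j}$ as $\tau\to0$. For all other $s<s_c$, $\Psi_s$ is rigid.

(iii) For every $n\ge4$, the uniform profile with its edge smoothed over a thin layer has $B_2<0$.}

\subsection{Static deformations of a sphere}

Let $S$ be a scalar harmonic of degree $l\ge2$ on $S^n$. In the Regge--Wheeler gauge \cite{rw,kis}
we write, to first order,
\begin{equation}
ds^2=-fe^{2\alpha S}dt^2+f^{-1}e^{2\beta S}dr^2+r^2e^{2\gamma S}d\Omega_n^2,\qquad
\delta\phi=E\xi S ,
\label{pert}
\end{equation}
with $\alpha,\beta,\gamma,\xi$ functions of $r$. The equipotentials are displaced by $\xi S$. On a
displaced equipotential $\Lambda$ is unchanged, while $E^2$ changes by the gauge invariant amount
$\Pi S$, where
\begin{equation}
\Pi=-2E^2(\xi'+\alpha+\beta).
\label{Pi}
\end{equation}
The trace-free angular, the mixed radial-angular, the $G^r_r$ and the $G^r_r-G^t_t$ equations are,
in this order,
\begin{gather}
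\alpha+\beta+(n-2)\gamma=0,\label{e0}\\
\alpha'+\frac{f'}{2f}(\alpha-\beta)-\frac\alpha r+(n-1)\Bigl(\gamma'-\frac\beta r\Bigr)
=-\frac{2E^2\xi}{f},\label{e1}\\
\frac{nf}{r}[\alpha'+(n-1)\gamma']+\frac{nf'\gamma'}{2}
-\frac{n\beta[rf'+(n-1)f]+L\alpha+(n-1)(L-n)\gamma}{r^2}=-\Pi-\frac{2nE^2\xi}{r},\label{e2}\\
\gamma''+\frac{2\gamma'-(\alpha+\beta)'}{r}=\frac{L(\beta-\alpha)}{nr^2f}.\label{e3}
\end{gather}
The angular Bianchi identity then gives the angular trace equation. The radial one gives the
Maxwell equation, because $E\ne0$ for $r>0$.

Introduce
\begin{equation}
h=L-nf,\quad c=(n-1)(L-n),\quad \eta=\gamma'+\frac{(n-2)\gamma}{r},\quad
u=\frac{nr^2f\eta}{h},\quad Y=r^n\Pi,\quad Z=cr^{n-2}\gamma .
\end{equation}
Eliminate $\beta$, and subtract $nf/r$ times (\ref{e1}) from (\ref{e2}). The equations become
\begin{align}
(r^{n-2}f\alpha)'&=-r^{n-2}\bigl[2E^2\xi+(n-1)f\eta+\tfrac12(n-2)f'\gamma\bigr],\label{f1}\\
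Y&=r^{n-2}h\alpha+Z-\tfrac n2 r^nf'\eta,\label{f2}\\
nf(r^2\eta)'&=-2L\alpha-(n-2)h\gamma,\label{f3}\\
\xi'&=(n-2)\gamma-r^{2-n}Y/(2F).\label{f4}
\end{align}
This is a first order system for $(\alpha,\gamma,\eta,\xi)$. Since $(f/h)'=Lf'/h^2$,
Eqs.~(\ref{f2}) and (\ref{f3}) give
\begin{equation}
u'=-2Lr^{2-n}(Y-Z)/h^2-(n-2)\gamma .
\label{u}
\end{equation}
Now differentiate (\ref{f2}), using (\ref{f1}) and (\ref{f3}). The terms in $\alpha$ and $\gamma$
cancel. By the last of (\ref{bg}), the terms in $\eta$ add up to $-2nFr^{n-2}\eta$. Thus
\begin{equation}
Y'=-2r^{n-4}Fh\,(\xi+u)/f .
\label{Yp}
\end{equation}
From (\ref{f4})--(\ref{Yp}) we obtain
\begin{align}
\Bigl(\frac{r^{4-n}f}{2Fh}Y'\Bigr)'&=r^{2-n}\Bigl[\frac{Y}{2F}+\frac{2L}{h^2}(Y-Z)\Bigr],\label{m1}\\
\Bigl(\frac{nr^{4-n}f}{ch}Z'\Bigr)'&=r^{2-n}\Bigl[\frac{2L}{h^2}(Z-Y)-\frac{n-2}{c}Z\Bigr].\label{m2}
\end{align}
The map $(\alpha,\gamma,\eta,\xi)\mapsto(Y,Z,Y',Z')$ is invertible at each $r>0$. So this pair is
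equivalent to the linearized field equations. It is the Euler--Lagrange system of
\begin{equation}
J_{l,s}=\int_0^\infty\left\{\frac1{2F}\Bigl[\frac{r^2f}{h}Y'^2+Y^2\Bigr]
+\frac1c\Bigl[\frac{nr^2f}{h}Z'^2-(n-2)Z^2\Bigr]+\frac{2L}{h^2}(Y-Z)^2\right\}r^{2-n}dr .
\label{J}
\end{equation}
We consider $J_{l,s}$ on the Hilbert space $\mathcal H$ of pairs with
\begin{equation}
\int_0^\infty\bigl[(r^2Y'^2+Y^2)/F+r^2Z'^2+Z^2\bigr]r^{2-n}dr<\infty .
\end{equation}
This space does not depend on $s$, and smooth pairs of compact support in $(0,\infty)$ are dense in
it. A non-zero solution of (\ref{m1}), (\ref{m2}) in $\mathcal H$ is a \emph{zero mode}. An amplitude
$s$ is \emph{critical} if there is a zero mode for some $l\ge2$.

Since $h\le L$ and $L>2(n-1)$, we have
\begin{equation}
\frac{2L}{h^2}\ge\frac2L>\frac{n-2}{c}.
\label{diag}
\end{equation}
We need four properties of $J$.

(a) \emph{It decreases with $s$.} As $s$ grows, $F$ and $h$ increase and $f/h$ decreases. Hence
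$\partial_sJ_{l,s}<0$ on every non-zero element of $\mathcal H$.

(b) \emph{It is positive for large $l$.} Minimizing over $Y$ gives
\begin{equation}
\frac{Y^2}{2F}+\frac{2L}{h^2}(Y-Z)^2\ge\frac{Z^2}{W},\qquad W=2F+\frac{h^2}{2L}.
\label{W}
\end{equation}
So $J_{l,s}$ is positive definite whenever $(n-2)W<c$ for all $r$. Since $\Lambda\ge0$ and
$\varepsilon$ decreases, (\ref{bg}) gives
\begin{equation}
2F\le2r^2\varepsilon=n[(n-1)(1-f)-rf']\le n(n+1)(1-f).
\label{Fb}
\end{equation}
Thus $W\le n(n+1)+L/2$, and there are no zero modes for large $l$, uniformly in $s$.

(c) \emph{Critical amplitudes can accumulate only at $s_c$.} By (\ref{diag}), $J_{l,s}$ without its
$YZ$ term is coercive on $\mathcal H$. The $YZ$ term is compact, because
$2|YZ|\le\sqrt F\,(Y^2/F+Z^2)$ and $F\to0$ at both ends. So the index of $J_{l,s}$, the largest
dimension of a negative definite subspace, is finite for $s<s_c$. It is locally constant where there
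is no zero mode. By (a) it never decreases, and it increases strictly past each zero mode. Together
with (b), this leaves finitely many critical amplitudes in $(0,s]$ for each $s<s_c$.

(d) \emph{For given $l$ and $s$ there is at most one zero mode, up to a factor.} We have
$F\sim r^4$ at the centre and $F\sim r^{2-2n}$ at infinity. At both ends each component $U$ of
$(Y/\sqrt F,Z)$ therefore obeys
\[
r^2U''+(4-n)rU'=(L+n-2)U,
\]
up to terms whose coefficients vanish like a power of $r$ or of $1/r$. The exponents are $l+n-2$ and
$-l-1$. The solutions of finite norm near the centre thus form a plane, with
$(Y/\sqrt F,Z)\sim r^{l+n-2}(C_1,C_2)$. For a zero mode this pair is $O(r^{-l-1})$ at infinity.

Take $(C_1,C_2)=(1,-1)$. Then $Y,Y',-Z,-Z'$ are positive near the centre. By (\ref{m1}), (\ref{m2})
and (\ref{diag}) they stay positive for all $r$. This solution does not decay, so the zero modes
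span at most a line.

\subsection{The nonlinear equations and their kernel}

Use Cartesian coordinates on $\mathbb R^{n+1}$. Let $\mathcal E(\Psi)$ be the variational derivative
of (\ref{action}) with $\Lambda=\Lambda_s$. Let $K_\Psi X=\mathcal L_X\Psi$ for a vector field $X$.
Derivatives and adjoints refer to the flat $L^2$ pairing. Invariance of the action gives
$K_\Psi^*\mathcal E(\Psi)=0$ for any function $\Lambda(\phi)$. With $K=K_{\Psi_s}$, define
\begin{equation}
\mathcal F(s,\psi)=\mathcal E(\Psi_s+\psi)+KK^*\psi,\qquad A_s=D_\psi\mathcal F(s,0),\qquad P=K^*K .
\label{F}
\end{equation}
Write $C^j_\delta$ for the weighted H\"older space $C^{j,1/2}$ of fields that are $O(r^\delta)$ at
infinity, each derivative decaying one power faster. For small $\psi$, $\mathcal F$ is a smooth map
from $C^3_{-3/4}$ to $C^1_{-11/4}$, and it commutes with $O(n+1)$.

Both $P$ and $A_s$ are formally self-adjoint and elliptic. For $A_s$, the symbol of $D\mathcal E$ is
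symmetric and its kernel consists exactly of the gauge directions. The symbol of $KK^*$ is
invertible on those directions and vanishes on their complement.

We use the standard theory of second order elliptic systems that approach constant coefficients at
infinity \cite{lm}. Such an operator is Fredholm on $C^j_\delta$ unless $\delta$ is an integer $\ge0$
or $\le1-n$. The decay of a solution can be improved, as far as its source allows, until one of these
weights is reached. There a homogeneous solution of the limiting operator may appear.

In particular, decaying solutions of $A_s\psi=0$ or $PX=0$ are $O(r^{1-n})$. The cokernel of $A_s$ is
thus identified with its kernel, and $A_s$ has index zero in each symmetry class. If $PX=0$ and $X$
decays, integration by parts gives $KX=0$. Then $X$ is a decaying Killing field and vanishes. On
$C^j_{1/4}$, $P$ is therefore onto, with kernel spanned by $n+1$ fields asymptotic to translations.
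We call their images $KX$ the \emph{translation modes}.

Small zeros of $\mathcal F$ are models. Indeed, applying $K^*_{\Psi_s+\psi}$ to $\mathcal F=0$ gives
$K^*_{\Psi_s+\psi}K(K^*\psi)=0$. The operator here is a small perturbation of $P$, which is injective
with closed range on $C^2_{-7/4}$. So $K^*\psi=0$ and $\mathcal E=0$. Elliptic regularity and
iteration of the decay make $\psi$ smooth and $O(r^{1-n})$. In the same way, each $\psi\in\ker A_s$
satisfies $K^*\psi=0$ and the linearized field equations.

\medskip\noindent\textbf{Lemma.} {\itshape The kernel of $A_s$ is the sum of its spherically
symmetric part, the translation modes, and one copy of the scalar harmonics of degree $l$ for each
$l\ge2$ which has a zero mode.}
\medskip

\emph{Proof.} We treat each harmonic type separately. Suppose first that $\psi\in\ker A_s$ equals
$KX$ for $r>0$, with $X$ bounded at the centre and $O(r^{1/4})$ at infinity. The equality then holds
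across the centre in the sense of distributions. So $PX=0$ and $\psi$ is a translation mode. Below,
``pure gauge'' includes these bounds on $X$.

\emph{Tensor and vector types.} Here $V$ and $\phi$ are unperturbed, and the equations of \cite{kis}
have no source. A tensor amplitude $H$ obeys $(r^nfH')'=Lr^{n-2}H$. Multiplying by $H$ and integrating
gives $H=0$. For a vector harmonic with $l\ge2$, remove the angular part of $\delta g$ by an algebraic
gauge change. The mixed equation then says that $(l-1)(l+n)\delta g_{rA}=0$. For $l=1$,
$\delta g_{rA}$ is removed by an $r$-dependent rotation, found by integrating from infinity. So vector
perturbations are pure gauge, and they vanish.

\emph{Scalar type, $l\ge2$.} The change to the gauge (\ref{pert}) is algebraic in $\psi$ and
$r\partial_r\psi$, with a vector field that is bounded at both ends. As $\psi$ is smooth and
$O(r^{1-n})$, we get
\begin{equation}
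\gamma=O(1),\ \ Y=O(r^{n+1})\ \ (r\to0);\qquad \gamma=O(r^{1-n}),\ \ Y=O(r^{-n})\ \ (r\to\infty).
\label{bounds}
\end{equation}
The same bounds hold after applying $r\partial_r$. Hence $(Y,Z)\in\mathcal H$. If this pair vanishes,
$\psi$ is pure gauge and so is zero.

Conversely, by (d), (\ref{f2}) and (\ref{Yp}), a zero mode gives a perturbation $\psi_0$ of the form
(\ref{pert}) that is $O(r^l)$ at the centre and $O(r^{1-n-l})$ at infinity, with the corresponding
derivative bounds. In particular $\psi_0$ is $C^{1,1}$. Solve $PX=-K^*\psi_0$ within the same harmonic
type. Then $\psi_0+KX$ is a weak, hence smooth, element of $\ker A_s$ with the given $(Y,Z)$. By (d)
there is just one copy.

\emph{Scalar type, $l=1$.} Now (\ref{e0}) is not a field equation. We impose it, along with
$\delta g_{rA}=0$, as a gauge condition on $r>0$. This means solving two first order linear ordinary
differential equations for the gauge vector, so a two-parameter freedom remains.
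Equations (\ref{f1})--(\ref{m1}) then hold with $Z=0$ and $h=n(1-f)>0$.

The invariant $Y$ may be estimated in the original gauge. At the centre it is $O(r^{n+1})$. Outside
the matter, the linearized Maxwell equation says that the flat Laplacian of $\delta\phi$ is
$O(r^{-2n})$. The dipole $\delta\phi$ is therefore $O(r^{-n}\log r)$, and $Y=O(r^{-n-1}\log r)$. The
leading coefficient in (\ref{m1}) behaves like $r^{-n-2}$ at the centre and $r^{2n+1}$ at infinity.
So we may multiply (\ref{m1}) by $Y$ and integrate without boundary terms, which gives $Y=0$.

By (\ref{f2}) and (\ref{Yp}), the solutions with $Y=0$ form a two-dimensional space. The residual
gauge freedom acts freely on it and thus exhausts it. Hence $\psi=KX$. The radial part of $X$ is
$-\delta\phi/E$, and its angular part is then fixed algebraically by the angular part of $\delta g$.
So $X$ is bounded at the centre and $O(\log r)$ at infinity, and $\psi$ is a translation mode.
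\hfill$\square$

\section{New non-spherical solutions in higher dimensions}

\subsection{The case $n=2,3$}
\label{low}

We first show, for any $n$, that $\Psi_s$ is rigid if $s$ is not critical. Take a model close to
$\Psi_s$ in $C^6_{-3/4}$. Its function $\Lambda$ may be any function that is close to $\Lambda_s$ in
$C^4$ and vanishes on a fixed neighbourhood of $\phi=0$. We use that function in $\mathcal F$.

The operator $P$ is onto on $C^4_{1/4}$, and its kernel produces the translation modes. By the
implicit function theorem, a diffeomorphism $x\mapsto x+X$ therefore brings the model to the form
$\Psi_s+\psi$, where $K^*\psi=0$ and $\psi$ has no translation component. Components are taken with a
fixed $O(n+1)$-equivariant projection onto $\ker A_s$.

Now $\psi$ is a small zero of $\mathcal F$, and by the Lemma its projection is spherically symmetric.
Every rotated copy of $\psi$ is a small zero with the same projection. Since $A_s$ is bounded below on
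the complement of its kernel, such zeros coincide. Hence $\psi$ is spherically symmetric.

It remains to exclude critical amplitudes. For $n=2$ the form (\ref{J}) is visibly positive definite.
For $n=3$ and $l\ge3$ we have $L\ge15$, so $W\le12+L/2<2(L-3)=c$ and (b) applies.

For $n=3$ and $l=2$ we have $L=8$, $c=10$ and $h\le8$. By (\ref{Fb}), $W\le10-6f-3rf'$. Convexity of
$1/W$ gives
\[
\frac1W-\frac1{10}\ge\frac{10-W}{100}\ge\frac{6f+3rf'}{100}.
\]
Use this and (\ref{W}) in (\ref{J}), and integrate the $f'$ term by parts:
\begin{equation}
J_{2,s}\ge\int_0^\infty\frac fr\left[\frac3{80}(rZ')^2-\frac3{50}Z\,rZ'+\frac3{50}Z^2\right]dr .
\end{equation}
The bracket is positive definite, since $\frac3{80}\cdot\frac3{50}>(\frac3{100})^2$. A zero mode has
$J=0$, so it would have $Z=0$, and then $Y=0$ by (\ref{m2}). This proves part (i).

\subsection{The case $n\ge4$}

\emph{The uniform profile.} Take $q_0=r^{n+1}$ for $r\le1$ and $q_0=1$ for $r\ge1$. Inside the body,
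\begin{equation}
8\pi\rho=-8\pi p=(n+1)s^2(1-r^2),\qquad w=\frac{2r^2}{n}-\frac{2r^4}{n+3}.
\label{unif}
\end{equation}
For $n\ge4$ this $w$ has a maximum at $r_0^2=(n+3)/(2n)<1$. Outside, $w=a_1r^{1-n}-a_2r^{2-2n}$ with
$a_1,a_2>0$. Since $w'(1)<0$, it decreases there. So the maximum is global.

Now let $\sigma_0$ fall smoothly to zero in a thin layer at $r=1$. By (\ref{w}) the change in $w$ is
uniformly small, and below the layer only the coefficient of $r^2$ changes. The maximum therefore
remains in a region where $w\propto2(r/r_0)^2-(r/r_0)^4$. This gives exactly $k=4$. With $L=2(n+1)$,
\begin{equation}
B_2=9-4(n+1)\Bigl(n-2-\frac6n\Bigr).
\end{equation}
This equals $-1$ for $n=4$ and decreases with $n$, which proves part (iii).

\emph{Infinitely many critical amplitudes.} Consider any profile with $B_l<0$. At $s=s_c$ put
$x=r/r_0-1$, so that $f=kx^2+O(x^3)$. At $r_0$ we have $h=L$ and, by (\ref{bg}), $2F=k+n-1$. The
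coefficient matrices in (\ref{J}), of the derivative terms divided by $r^2f$ and of the remaining
terms, take there the values
\begin{equation}
\mathsf M=\begin{pmatrix}\dfrac1{2FL}&0\\0&\dfrac n{cL}\end{pmatrix},\qquad
\mathsf N=\begin{pmatrix}\dfrac1{2F}+\dfrac2L&-\dfrac2L\\[2mm]
-\dfrac2L&\dfrac2L-\dfrac{n-2}c\end{pmatrix}.
\end{equation}
One finds
\[
{\rm tr}(\mathsf M^{-1}\mathsf N)=2(L+k),\qquad
\det(\mathsf M^{-1}\mathsf N)=L^2-\frac{2(n-2)}{n}kL-\frac{4(n-1)^2}{n}L .
\]
Hence $\det(\mathsf M^{-1}\mathsf N+k/4)=B_l<0$, and some $v\in\mathbb R^2$ has
$v\cdot(\mathsf N+k\mathsf M/4)v<0$.

As in \cite{dr}, we use trial functions concentrated in the throat. Take
$(Y,Z)=v\,x^{-1/2}\zeta(\log x+T)$ for $x>0$, where $\zeta(y)$ is smooth and of compact support. As
$T\to\infty$,
\begin{equation}
J_{l,s_c}\to r_0^{3-n}\int\left[k\,(v\cdot\mathsf Mv)\,\zeta_y^2
+v\cdot\Bigl(\mathsf N+\frac k4\mathsf M\Bigr)v\;\zeta^2\right]dy .
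\end{equation}
This is negative if $\zeta$ varies slowly enough. Large, widely spaced values of $T$ give any number
of negative trial functions with disjoint supports. Any finite set of them stays negative for $s$
slightly below $s_c$. So the index of $J_{l,s}$ tends to infinity as $s\to s_c$. By (c), the critical
amplitudes form an infinite sequence $s_1<s_2<\dots\to s_c$. At all other amplitudes $\Psi_s$ is
rigid, by Sec.~\ref{low}.

Fix a critical amplitude $s_*=s_j$. We construct the nonlinear solutions in four steps.

\emph{Step 1: removal of the spherical kernel.} In $\mathcal F$ replace $\Lambda_s(\phi)$ by
$\Lambda_s(\phi-\delta\phi(0))$, where $\delta\phi$ is the potential component of $\psi$. For each
$\psi$ this only shifts the argument by a constant, so small zeros are still models. The linearization
changes by an operator of rank one that acts only on the spherical part. Its index is still zero.

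Let $\psi$ be a spherical element of the new kernel, and pass to the gauge $\gamma=0$.
Equation~(\ref{e3}) with $L=0$, together with decay, gives $\alpha+\beta=0$. The Maxwell equation for
$\chi=\delta\phi-\delta\phi(0)$ is then
\[
r^{-n}(r^n\chi')'+\tfrac12\Lambda_{\phi\phi}\,\chi=0 .
\]
Its only regular solution with $\chi(0)=0$ is zero. So $\delta\phi$ is constant, and it vanishes by
decay. The first of (\ref{bg}) now gives $\delta f=0$. Thus $\psi$ is pure gauge, and being spherical
it is zero.

\emph{Step 2: a kernel of odd dimension.} Let $l_*$ be the largest degree with a zero mode at $s_*$.
Consider the groups
\[
\Gamma_1=O(2)\times O(n-1),\qquad \Gamma_2=D_{l_*}\times O(n-1).
\]
Here $D_{l_*}$ is generated by the rotation through $2\pi/l_*$ in the $(x_1,x_2)$ plane and by
$x_2\mapsto-x_2$. Neither group fixes a translation. In degrees below $l_*$ they have the same
invariant harmonics. In degree $l_*$, $\Gamma_2$ has exactly one more, namely
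${\rm Re}\,(x_1+ix_2)^{l_*}$.

By the Lemma, the dimensions of the two invariant parts of the kernel differ by one. We restrict
$\mathcal F$ to the fields invariant under the group for which this part, $\mathcal N$, has odd
dimension.

\emph{Step 3: transversality.} Let a dot denote $\partial_s$ at $s_*$, and write $A=A_{s_*}$. We claim
that $\dot A$ induces an isomorphism from $\mathcal N$ to the cokernel. Otherwise, since the operators
preserve harmonic type, there is a non-zero $\psi\in\mathcal N$ of a single degree $l\ge2$ with
$A\psi_1+\dot A\psi=0$, for some $\psi_1$ of the same type. As $\dot A\psi=O(r^{-2n})$, the field
$\psi_1$ is smooth and $O(r^{1-n})$.

Put $\psi_s=\psi+(s-s_*)\psi_1$, so that $A_s\psi_s=O((s-s_*)^2)$. We have $K^*A_s=PK^*$, and $P$ is
injective on decaying fields. So $K^*\psi_s$ is also $O((s-s_*)^2)$. The linearized field equations,
and hence (\ref{m1}) and (\ref{m2}), thus hold to this order for the pair $U_s=(Y,Z)$ built from
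$\psi_s$.

By (\ref{bounds}), both $U$ and $\dot U$ lie in $\mathcal H$. Differentiating in $s$ and testing
against $U$ gives, for the bilinear form of $J$,
\[
J(\dot U,U)+\dot J(U,U)=0 .
\]
The first term vanishes because $U$ is a zero mode. The second is negative by (a). This
contradiction proves the claim.

\emph{Step 4: the branch.} We now use the classical odd multiplicity argument \cite{kra}.
Lyapunov--Schmidt reduction turns $\mathcal F=0$ into a smooth equation for $s$ and
$z\in\mathcal N$, which is satisfied by $z=0$ for all $s$. Write $z=\tau\theta$ with $|\theta|=1$,
divide by $\tau$, and apply the inverse of the isomorphism of Step 3. The equation becomes
\begin{equation}
(s-s_*)\,\theta+O\bigl(|\tau|+(s-s_*)^2\bigr)=0 .
\label{LS}
\end{equation}
By the implicit function theorem, its component along $\theta$ determines
$s=s(\tau,\theta)=s_*+O(\tau)$. What remains is a continuous tangent vector field on the unit sphere
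of $\mathcal N$. That sphere has even dimension, so the field vanishes at some $\theta_\tau$. For
every small $\tau>0$ we therefore have a model
\begin{equation}
\Psi=\Psi_{s}+\tau\theta_\tau+O(\tau^2),\qquad s=s_*+O(\tau).
\label{new}
\end{equation}
Its function $\Lambda$ is non-negative and non-decreasing, and vanishes near $\phi=0$. Hence
$\rho\ge0$ and $\sigma\ge0$, and both have compact support.

Finally, (\ref{new}) is not a sphere in disguise. By (\ref{m1}), the component $Y_l$ of a zero mode
cannot vanish on an interval. So we can choose a radius $r$ outside the matter at which all the
finitely many $Y_l$ are non-zero. On a nearby equipotential of (\ref{new}), which is connected,
\begin{equation}
E^2={\rm const}+\tau r^{-n}\sum_lY_l(r)S_l+O(\tau^2),
\end{equation}
where the $S_l$ are the harmonic components of the unit vector $\theta_\tau$. For small $\tau$ this is
not constant. In a spherically symmetric solution $E^2$ is constant on every connected regular
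equipotential. This completes the proof of part (ii).

\section{Discussions}

\begin{enumerate}
\item The new bodies meet the criterion for electromagnetic mass used in \cite{trk,ray}, which was
shown above to need no symmetry. Their total stress tensor obeys the dominant energy condition, and
their exterior is not a Reissner--Nordstr\"om field. Note that if both $\rho$ and $p$ vanish,
(\ref{cons}) forces $\sigma E=0$. The second case of \cite{ray} must therefore be read with the
tension retained, and (\ref{unif}) is the solution for the charge distribution chosen there.

\item In six dimensions more can be said about the shape. For the uniform profile
$F\le s_c^2=32/7$, and a thin smoothing keeps $2F<12$. For $l\ge3$ we have $L\ge18$, so
$2W<24+L\le3(L-4)=c$. By (b), every zero mode is then a quadrupole. The groups $O(4)\times O(1)$ and
$O(3)\times O(2)$ each fix exactly one quadrupole and no translation. So (\ref{LS}) yields two smooth
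curves of models through every $\Psi_{s_j}$, one with each symmetry.

\item Without gravity the equilibrium equation is $\Delta\phi+\frac12\Lambda_\phi(\phi)=0$, with
$\Lambda_\phi=0$ for small $\phi$. All its positive decaying solutions are radial \cite{gnn}. The new
models are thus a strong field effect. For $k>0$, the inequality $B_l<0$ says that the smaller
eigenvalue of $\mathsf M^{-1}\mathsf N/k$ lies below $-1/4$. This is the condition found for black
holes in \cite{ds}, with the Poincar\'e tension playing the part of the cosmological constant.

\item The result in four and five dimensions is local. It shows that six is the lowest dimension in
which non-spherical models branch off these spheres, but it does not exclude models far from every
sphere. The new solutions are not given in closed form, and their dynamical stability has not been
examined.
\end{enumerate}

\begin{thebibliography}{99}
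\bibitem{lor} H. A. Lorentz, Proc. Acad. Sci. Amsterdam {\bf 6}, 809 (1904).
\bibitem{poi} H. Poincar\'e, Rend. Circ. Mat. Palermo {\bf 21}, 129 (1906).
\bibitem{trk} R. N. Tiwari, J. R. Rao and R. R. Kanakamedala, Phys. Rev. D {\bf 30}, 489 (1984).
\bibitem{gau} R. Gautreau, Phys. Rev. D {\bf 31}, 1860 (1985).
\bibitem{gro} {\O}. Gr{\o}n, Phys. Rev. D {\bf 31}, 2129 (1985).
\bibitem{rbm} S. Ray et al., arXiv:astro-ph/0510547.
\bibitem{ray} S. Ray, arXiv:gr-qc/0511010.
\bibitem{lz} J. P. S. Lemos and V. T. Zanchin, arXiv:gr-qc/0505142; arXiv:0802.0530;
arXiv:0905.3553.
\bibitem{gho} S. Ghosh, F. Rahaman, B. K. Guha and S. Ray, Phys. Lett. B {\bf 767}, 380 (2017).
\bibitem{mas} A. D. D. Masa, E. S. de Oliveira and V. T. Zanchin, arXiv:2009.10948.
\bibitem{mp} S. D. Majumdar, Phys. Rev. {\bf 72}, 390 (1947); A. Papapetrou, Proc. R. Irish Acad. A
{\bf 51}, 191 (1947).
\bibitem{gnn} B. Gidas, W.-M. Ni and L. Nirenberg, Commun. Math. Phys. {\bf 68}, 209 (1979); Y. Li and
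W.-M. Ni, Commun. Partial Differ. Equ. {\bf 18}, 1043 (1993).
\bibitem{mua} A. K. M. Masood-ul-Alam, Gen. Relativ. Gravit. {\bf 39}, 55 (2007).
\bibitem{ki} H. Kodama and A. Ishibashi, Prog. Theor. Phys. {\bf 111}, 29 (2004).
\bibitem{kz} R. A. Konoplya and A. Zhidenko, Phys. Rev. Lett. {\bf 103}, 161101 (2009).
\bibitem{ds} O. J. C. Dias and J. E. Santos, arXiv:2005.03673.
\bibitem{dr} M. Durkee and H. S. Reall, arXiv:1012.4805.
\bibitem{bf} P. Breitenlohner and D. Z. Freedman, Ann. Phys. (N.Y.) {\bf 144}, 249 (1982).
\bibitem{rw} T. Regge and J. A. Wheeler, Phys. Rev. {\bf 108}, 1063 (1957).
\bibitem{kis} H. Kodama, A. Ishibashi and O. Seto, Phys. Rev. D {\bf 62}, 064022 (2000).
\bibitem{lm} R. B. Lockhart and R. C. McOwen, Acta Math. {\bf 150}, 125 (1983); for H\"older spaces,
V. G. Maz'ya and B. A. Plamenevskii, Math. Nachr. {\bf 81}, 25 (1978).
\bibitem{kra} M. A. Krasnosel'skii, {\em Topological Methods in the Theory of Nonlinear Integral
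Equations} (Pergamon, Oxford, 1964); M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321
(1971).
\end{thebibliography}

\end{document}
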